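\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Uniform Stabilization of the KdV and Benjamin Equations]
{On the uniform stabilization of the Korteweg--de Vries and Benjamin equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic Korteweg--de Vries and Benjamin equations are exponentially stabilized by the localized, mass-conserving feedback $-GG^{\ast}u$. The constant in the known decay estimate depends on the size of the initial data, and Laurent, Rosier and Zhang expected it to be unbounded. We prove that in $L^{2}(\T)$ it is bounded. This holds for the KdV equation with an arbitrarily small control region, and for the Benjamin equation when the region covers more than half of the circle. The estimate allows external forces of any size. It follows from a nonlinear observability inequality whose constant does not depend on the solution. For KdV, the proof applies compensated compactness to two conservation laws built from the Weyl functions of the Lax operator. We also construct a time-independent feedback law giving global stabilization at any prescribed rate. Finally, for the classical localized damping we obtain uniform decay from any region, both for the periodic Benjamin equation and for KdV on an interval.
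\end{abstract}

\maketitle

\section{Introduction}

We consider the forced equation
\begin{equation}\label{eq:B}
\partial_{t}u-\alpha\mathcal{H}\partial_{x}^{2}u-\partial_{x}^{3}u+\partial_{x}(u^{2})=F,\qquad u(x,0)=u_{0}(x),\qquad x\in\T:=\R/(2\pi\mathbb{Z}),
\end{equation}
where $u$ is real valued, $\alpha\geq0$, and $\mathcal{H}$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}(k)$. For $\alpha>0$ this is Benjamin's model for long interfacial waves with capillarity \cite{Ben}. For $\alpha=0$ it is the Korteweg--de Vries (KdV) equation, and the substitution $u\mapsto-2u(-x,t)$ gives the normalization of \cite{LRZ,RZ}. We write $\|\cdot\|$ for the norm of $L^{2}(\T)$, $[u]$ for the mean value of $u$, and $L^{2}_{0}$ for the subspace where $[u]=0$. When $F=0$, the quantities $[u]$ and $\|u\|$ are conserved and the equation is globally well-posed in $L^{2}(\T)$, by Bourgain \cite{Bou} and Linares \cite{Lin}.

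Fix a smooth function $g\geq0$ such that $\int_{\T}g=1$ and $\omega:=\{g>0\}$ is an open interval. To act only in $\omega$ without changing the mass, Russell and Zhang \cite{RZ} took forces in the range of the operator
\begin{equation}\label{eq:G}
Gh:=g\Big(h-\int_{\T}gh\,dy\Big).
\end{equation}
It is bounded and self-adjoint on $L^{2}(\T)$, it takes values in $L^{2}_{0}$, and it annihilates constants. They proved that the feedback $F=-GG^{\ast}u$ stabilizes small solutions of KdV. The smallness assumption was removed by Laurent, Rosier and Zhang, and the Benjamin equation was treated by Panthee and Vielma Leal.

\begin{thm}[\cite{LRZ} for $\alpha=0$, \cite{PV} for $\alpha>0$]\label{th:known}
Let $\mu\in\R$. There are $\sigma>0$ and a nondecreasing function $\beta$ such that, whenever $u_{0}\in L^{2}(\T)$ and $[u_{0}]=\mu$, the solution of \eqref{eq:B} with $F=-GG^{\ast}u$ satisfies
$$\|u(t)-\mu\|\leq\beta(\|u_{0}-\mu\|)\,e^{-\sigma t}\|u_{0}-\mu\|,\qquad t\geq0.$$
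\end{thm}

Both papers also work in $H^{s}(\T)$, $s\geq 0$. Both obtain any prescribed rate with a time-periodic feedback, again with a factor depending on the data. This leaves two questions.

\smallskip
\noindent\textbf{\emph{Uniform stabilization problem:}} Can $\beta$ be taken constant?

\noindent\textbf{\emph{Rapid stabilization problem:}} Can any prescribed rate be obtained, for all data, with a feedback that does not depend on time?
\smallskip

The first asks whether a large wave can avoid the damping for an arbitrarily long time. Laurent, Rosier and Zhang raised it and expected a negative answer, writing that the constants are ``likely not uniformly bounded'' \cite[Remark 1.5(ii)]{LRZ}. The proofs of Theorem \ref{th:known} use compactness and unique continuation on bounded sets, and they give no bound on $\beta$. The same dependence on the data occurs for the Benjamin--Ono equation \cite{LLR} and for KdV on an interval \cite{MVZ,Paz}. More recent work on the periodic KdV equation concerns control from measurable sets \cite{NWX} and random forcing with a damping that acts on the whole circle \cite{CXZZ}. To our knowledge the first question has remained open.

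Our main results hold under the assumption
\begin{equation}\label{hyp}
\alpha=0\ \text{ and $\omega$ is arbitrary},\qquad\text{or}\qquad\alpha>0\ \text{ and }\ |\omega|>\pi.
\end{equation}

\begin{thm}[Uniform stabilization]\label{th:main}
Assume \eqref{hyp} and let $\mu\in\R$. There are constants $C,\sigma>0$, depending only on $g$, $\alpha$ and $\mu$, with the following property. For every $u_{0}\in L^{2}(\T)$ with $[u_{0}]=\mu$ and every $f\in L^{2}_{loc}([0,\infty);L^{2}_{0})$, the solution of \eqref{eq:B} with $F=-GG^{\ast}u+f$ satisfies
\begin{equation}\label{eq:iss}
\|u(t)-\mu\|^{2}\leq Ce^{-2\sigma t}\|u_{0}-\mu\|^{2}+C\int_{0}^{t}e^{-2\sigma(t-s)}\|f(s)\|^{2}\,ds,\qquad t\geq0.
\end{equation}
In particular, the function $\beta$ in Theorem \ref{th:known} can be taken constant.
\end{thm}

So the nonlinear closed-loop system obeys the same estimate as the linear one. For instance, under a bounded force of any size all solutions with mean $\mu$ enter a fixed ball, whose radius is proportional to $\sup_{t}\|f(t)\|$. We show in the Appendix that the constants must depend on $\mu$, and that uniform decay is false in $H^{s}(\T)$ for $s\geq1$. Theorem \ref{th:main} follows from the next inequality.

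\begin{thm}[Uniform observability]\label{th:obs}
Assume \eqref{hyp} and let $\mu\in\R$, $T>0$. There is $C=C(g,\alpha,\mu,T)$ such that every solution of \eqref{eq:B} with $u_0\in L^2(\T)$, $[u_{0}]=\mu$ and $F\in L^{2}(0,T;L^{2}_{0})$ satisfies
$$\sup_{0\leq t\leq T}\|u(t)-\mu\|^{2}\leq C\int_{0}^{T}\big(\|Gu\|^{2}+\|F\|^{2}\big)\,dt.$$
\end{thm}

Next we remove the time dependence from the feedback laws of \cite[Theorem 1.4]{LRZ} and \cite[Theorem 1.8]{PV}, in the $L^2$ setting.

\begin{thm}[Rapid stabilization]\label{th:rapid}
Let $\alpha\geq0$, $\mu\in\R$, $\lambda>0$, and let $\omega$ be arbitrary. There is a globally Lipschitz map $Q_{\lambda}:L^{2}_{0}\to L^{2}_{0}$ such that the solutions of \eqref{eq:B} with $[u_{0}]=\mu$ and $F=-GQ_{\lambda}(u-\mu)$ satisfy
$$\|u(t)-\mu\|\leq Ce^{-\lambda t}\|u_{0}-\mu\|,\qquad t\geq0,$$
where $C$ is bounded on bounded sets of data. Under \eqref{hyp}, $C$ is independent of $u_{0}$.
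\end{thm}

We do not know whether Theorem \ref{th:main} holds when $\alpha>0$ and $|\omega|\leq\pi$. The restriction on $\omega$ disappears if the feedback is allowed to change the mass.

\begin{thm}[Classical damping]\label{th:class}
\textup{(i)} Let $\alpha\geq0$, $\mu\in\R$, and let $\omega$ be arbitrary. There are $C,\sigma>0$ such that, for every $u_{0}\in L^{2}(\T)$, the solution of \eqref{eq:B} with $F=-g^{2}(u-\mu)$ satisfies $\|u(t)-\mu\|\leq Ce^{-\sigma t}\|u_{0}-\mu\|$ for $t\geq 0$.

\textup{(ii)} Let $0\leq a\in L^{\infty}(0,\ell)$, with $a\geq a_{0}>0$ on some nonempty open set. There are $C,\sigma>0$ such that, for every $u_{0}\in L^{2}(0,\ell)$, the solution of
\begin{equation}\label{eq:int}
u_{t}+u_{x}+u_{xxx}+uu_{x}+a(x)u=0,\qquad u(0,t)=u(\ell,t)=u_{x}(\ell,t)=0,
\end{equation}
satisfies $\|u(t)\|_{L^{2}(0,\ell)}\leq Ce^{-\sigma t}\|u_{0}\|_{L^{2}(0,\ell)}$ for $t\geq 0$.
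\end{thm}

Let us describe the proof of Theorem \ref{th:obs}. We observe a solution of large norm $R$ during a time $M/R$, with $M$ large. The flux of mass is essentially $u^{2}$, and the time average of a flux is almost independent of $x$. Hence $u$ cannot be small in $\omega$. This classical identity is all that Theorem \ref{th:class} needs for large data.

The operator $G$, however, does not see constants. We must therefore exclude a solution that is close in $\omega$ to a constant of size $R$, while waves trapped outside $\omega$ carry the opposite mass. A single soliton can indeed stand still on such a background (Example \ref{ex:sol}). To balance the mass one would need a dense gas of about $\sqrt{R}$ waves, and we prove that such a gas cannot stay confined (Theorem \ref{th:rig}).

For this we use two families of local conservation laws attached to the Lax operator \cite{Lax}. Their averaged fluxes are known, because they can be computed in $\omega$. Their averaged densities are the Lyapunov exponent and the density of states. A div-curl identity relates the four averages, and a Liouville theorem then determines the densities from the fluxes.

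Several ingredients come from earlier work. The relation between the Floquet exponent and the Green function is due to Johnson and Moser \cite{JM}. The conservation law for the diagonal Green function is classical, and Killip and Vi\c{s}an \cite{KV} showed its strength for rough solutions. Pairing two conservation laws is the idea of compensated compactness \cite{Tar}. The relation \eqref{eq:eos} that results is a form of the equation of state of a soliton gas, found by El \cite{El} from finite-gap theory; we prove the version we need directly. Theorem \ref{th:rapid} uses Slemrod's feedback \cite{Sle} near the equilibrium, as do \cite{LRZ,PV}.

From now on we fix $\mu$ and work with $v=u-\mu$, which solves
\begin{equation}\label{eq:v}
\partial_{t}v=Av-\partial_{x}(v^{2})+F,\qquad A:=\alpha\mathcal{H}\partial_{x}^{2}+\partial_{x}^{3}-2\mu\partial_{x}.
\end{equation}
The operator $A$ is skew-adjoint, and we set $U(t)=e^{tA}$. Note that $Gu=Gv$ and $GG^{\ast}=G^{2}$.

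The paper is organized as follows. Section \ref{s2} collects what we use from \cite{LRZ,PV}. Section \ref{s3} introduces the conservation laws, and Section \ref{s4} proves the rigidity theorem. Theorem \ref{th:obs} is proved in Section \ref{s5}, Theorems \ref{th:main} and \ref{th:class} in Section \ref{s6}, and Theorem \ref{th:rapid} in Section \ref{s7}. The Appendix contains two examples.

\section{Preliminary Results}\label{s2}

In this section $\alpha\geq0$ and $\omega$ are arbitrary. We write $\|F\|_{L^{2}L^{2}}$ for the norm of $L^{2}(0,T;L^{2}(\T))$.

\subsection{The forced equation}
Let $Z^{T}\subset C([0,T];L^{2}_{0})$ be the mean-zero part of the Bourgain space called $Z^{T}_{0,1/2}$ in \cite{PV}. By \cite[Section 3.1]{LRZ} and \cite[Section 3]{PV}, there are $C,\epsilon>0$ such that, for $T\leq1$,
\begin{equation}\label{eq:Z}
\Big\|U(t)v_{0}+\int_{0}^{t}U(t-s)\big(F+\partial_{x}(v_{1}v_{2})\big)ds\Big\|_{Z^{T}}\leq C\big(\|v_{0}\|+\|F\|_{L^{2}L^{2}}+T^{\epsilon}\|v_{1}\|_{Z^{T}}\|v_{2}\|_{Z^{T}}\big).
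\end{equation}
Solutions are always understood in this class, locally in time. The following consequences of \eqref{eq:Z} are standard.

\begin{prop}\label{pr:wp}
Let $T>0$ and let $K:L^{2}_{0}\to L^{2}_{0}$ be globally Lipschitz, with $K(0)=0$. For $v_{0}\in L^{2}_{0}$ and $f\in L^{2}(0,T;L^{2}_{0})$, equation \eqref{eq:v} with $F=-K(v)+f$ has a unique solution with $v(0)=v_0$. Moreover:
\begin{itemize}
\item[(i)] The map $(v_{0},f)\mapsto v\in C([0,T];L^{2}_{0})$ is Lipschitz on bounded sets.
\item[(ii)] If $K=0$ and $v_{0},f$ are smooth, then $v$ is smooth.
\item[(iii)] For every $\varphi\in C^{\infty}(\T)$,
\begin{equation}\label{eq:id}
\frac{d}{dt}\|v\|^{2}=2\int_{\T}Fv,\qquad\frac{d}{dt}\int_{\T}\varphi v=\int_{\T}\varphi'v^{2}-\int_{\T}vA\varphi+\int_{\T}\varphi F.
\end{equation}
In particular $\big|\|v(t)\|-\|v_{0}\|\big|\leq\int_{0}^{t}\|F\|\,ds$.
\item[(iv)] If $K$ is linear and $\|v_{0}\|+\|f\|_{L^{2}L^{2}}\leq1$, then
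$$\|v(T)-e^{T(A-K)}v_{0}\|\leq C\big(\|f\|_{L^{2}L^{2}}+\|v_{0}\|^{2}\big),$$
where $C$ depends on $K$ only through a bound for its norm.
\end{itemize}
\end{prop}

\begin{proof}
We have $\|K(v_{1})-K(v_{2})\|_{L^{2}L^{2}}\leq CT^{1/2}\|v_{1}-v_{2}\|_{Z^{T}}$. By \eqref{eq:Z}, the Duhamel map is thus a contraction on a time interval determined by bounds for the data, and the solution is Lipschitz in the data there. For $K=0$, the Leibniz rule and \eqref{eq:Z} bound all $x$-derivatives on the same interval, which gives (ii). The identities \eqref{eq:id} hold for smooth solutions. They follow in general by approximating $(v_{0},F)$, with $F$ regarded as given. The first one and Gronwall's inequality bound $\|v(t)\|$, so finitely many steps cover $[0,T]$, and (i) follows. In (iv), the Bourgain norm of $v$ on each step is $O(\|v_{0}\|+\|f\|_{L^{2}L^{2}})$. The difference $v-e^{t(A-K)}v_{0}$ solves the linear closed-loop equation with source $f-\partial_{x}(v^{2})$, and we apply \eqref{eq:Z} on each step.
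\end{proof}

\subsection{Observability on bounded sets}
We use two known inequalities. The first is the linear one (\cite[Section 2]{LRZ}, \cite[Section 2]{PV}):
\begin{equation}\label{eq:linobs}
\|v_{0}\|^{2}\leq C\int_{0}^{1}\|GU(t)v_{0}\|^{2}dt,\qquad v_{0}\in L^{2}_{0}.
\end{equation}
The second is the inequality behind Theorem \ref{th:known}.

\begin{prop}[{\cite[Proposition 4.6]{LRZ}, \cite[Proposition 6.6]{PV}}]\label{pr:old}
For $T,R>0$ there is $C$ such that every solution of \eqref{eq:v} with $F=-G^{2}v$, $v(0)\in L^2_0$ and $\|v(0)\|\leq R$ satisfies $\|v(0)\|^{2}\leq C\int_{0}^{T}\|Gv\|^{2}dt$.
\end{prop}

\begin{lem}\label{le:bdd}
For $T,R>0$ there is $C$ such that every solution of \eqref{eq:v} with $F\in L^{2}(0,T;L^{2}_{0})$, $v(0)\in L^2_0$ and $\|v(0)\|\leq R$ satisfies
$$\sup_{0\leq t\leq T}\|v(t)\|\leq C\big(\|Gv\|_{L^{2}L^{2}}+\|F\|_{L^{2}L^{2}}\big).$$
\end{lem}

\begin{proof}
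By Proposition \ref{pr:wp}(iii) it suffices to bound $\|v(0)\|$, and we may assume $\|F\|_{L^{2}L^{2}}\leq R$. The function $v$ solves the equation with $K=G^{2}$ and $f=F+G^{2}v$, and $f$ lies in a bounded set. Let $\tilde v$ be the solution with the same $K$ and the same initial value, but with $f=0$. Then $\sup_{t}\|v-\tilde v\|\leq C\|f\|_{L^{2}L^{2}}$ by Proposition \ref{pr:wp}(i). Apply Proposition \ref{pr:old} to $\tilde v$.
\end{proof}

\section{Weyl Functions Associated to the KdV Equation}\label{s3}

Here $q$ is a smooth real function of period $P$, and $[\cdot]$ is the mean over a period. We assume
\begin{equation}\label{eq:q2}
[q^{2}]\leq1.
\end{equation}
No constant in this section depends on $q$ or on $P$. We write $z=E+i\eta$ with $\eta>0$, and square roots have positive real part.

\subsection{Weyl functions and their properties}
The equation $-\psi''+q\psi=z\psi$ has Floquet solutions $\psi_{\pm}$ that decay exponentially at $\pm\infty$. They have no zeros, because $z$ is not real. Let $\Gamma(x,y)$ be the kernel of $(-\partial_{x}^{2}+q-z)^{-1}$ on $L^{2}(\R)$, and set
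$$m=\frac{\psi_{+}'}{\psi_{+}},\qquad m_{-}=\frac{\psi_{-}'}{\psi_{-}},\qquad\rho(x)=\Gamma(x,x)=\frac{1}{m_{-}-m},\qquad\theta(x)=\frac{|\psi_{+}(x)|^{2}}{\int_{x}^{\infty}|\psi_{+}|^{2}}.$$
These functions are $P$-periodic. They depend smoothly on $q$, since the two Floquet multipliers are distinct, and the first three are holomorphic in $z$. From $(\im\psi'\bar\psi)'=-\eta|\psi|^{2}$ we get
\begin{equation}\label{eq:im}
\im m=\frac{\eta}{\theta},\qquad\im\rho(x)=\eta\int_{\R}|\Gamma(x,y)|^{2}dy\geq\frac{\eta|\rho(x)|^{2}}{\theta(x)},
\end{equation}
where the last term is the contribution of $y>x$. Differentiation gives
\begin{equation}\label{eq:ric}
m_{x}=q-z-m^{2},\qquad\rho_{x}=2m\rho+1,\qquad\theta_{x}=\theta(\theta+2\re m).
\end{equation}

The derivative of $m$ with respect to $q$, in the direction of a periodic function $h$, is the unique periodic solution $\dot m$ of
\begin{equation}\label{eq:var}
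\dot m_{x}+2m\dot m=h.
\end{equation}
The same holds for $m_{-}$. Solving \eqref{eq:var}, and using the resolvent identity for $\rho$, we find
\begin{equation}\label{eq:var2}
\dot m(x)=-\psi_{+}(x)^{-2}\int_{x}^{\infty}h\psi_{+}^{2}\,dy,\qquad\dot\rho(x)=-\int_{\R}\Gamma(x,y)^{2}h(y)\,dy.
\end{equation}

It is essential below that the first bound in the next lemma stays finite as $\eta\to0$.

\begin{lem}\label{le:bounds}
There is an absolute constant $C$ such that
$$[\theta^{4}]+\big[(\theta|m|^{2})^{4/3}\big]\leq C(1+|z|)^{2},\qquad|\rho|\leq\theta/\eta.$$
\end{lem}

\begin{proof}
The bound for $\rho$ follows from \eqref{eq:im}. Define
$$\Lambda(x)^{2}=1+|z|+\sup_{r>0}\frac1r\int_{x}^{x+r}|q|.$$
The Hardy--Littlewood maximal inequality on the circle is invariant under dilations, so $[\Lambda^{4}]\leq C(1+|z|)^{2}$ by \eqref{eq:q2}.

Fix $x$, and let $r=1/(2\Lambda(x))$ and $I=[x,x+r]$. Then $r\int_{I}|q-z|\leq\frac14$. Let $l$ be the affine function tangent to $\psi_{+}$ at $x$. Taylor's formula gives $\sup_{I}|\psi_{+}-l|\leq\frac14\sup_{I}|\psi_{+}|$, and hence $\sup_{I}|\psi_{+}-l|\leq\frac13\sup_{I}|l|$. The quadratic mean of an affine function over an interval is at least half of the maximum of its modulus. Therefore
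$$\Big(\frac1r\int_{I}|\psi_{+}|^{2}\Big)^{1/2}\geq\frac16\sup_{I}|l|\geq\frac16\max\Big\{|\psi_{+}(x)|,\frac r2|\psi_{+}'(x)|\Big\}.$$
Thus $\theta\leq C\Lambda$ and $\theta|m|^{2}\leq C\Lambda^{3}$.
\end{proof}

\begin{lem}\label{le:lyap}
The Lyapunov exponent $\gamma_{q}(z):=\frac12[\theta]$ is harmonic in the upper half-plane, and $\partial_{\eta}\gamma_{q}=[\im\rho]$. For $\eta\geq1$ and $k=\sqrt{-i\eta}$,
\begin{equation}\label{eq:asym}
\Big|\gamma_{q}(i\eta)-\re\Big(k+\frac{[q]}{2k}\Big)\Big|\leq C\eta^{-5/6}.
\end{equation}
\end{lem}

\begin{proof}
Let $w=-[m]$. The last identity in \eqref{eq:ric} gives $\gamma_{q}=\re w$. By \eqref{eq:ric} and \eqref{eq:var}, $(\rho\dot m)_{x}=\dot m+h\rho$. So the derivative of $w$ in the direction $h$ is $[h\rho]$. The choice $h=-1$ gives $w'(z)=-[\rho]$, and the first two claims follow.

Let $z=i\eta$, and denote by $\rho_{s},\Gamma_{s}$ the objects associated with $sq$, $0\leq s\leq1$. Then
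$$w=k+\int_{0}^{1}[q\rho_{s}]\,ds,\qquad\rho_{s}(x)-\frac1{2k}=-s\int_{\R}\frac{e^{-k|x-y|}}{2k}\,q(y)\,\Gamma_{s}(y,x)\,dy.$$
Lemma \ref{le:bounds} gives $[|\rho_{s}|^{4}]^{1/4}\leq C\eta^{-1/2}$. By the Cauchy--Schwarz inequality and \eqref{eq:im},
$$\Big[\Big|\rho_{s}-\frac1{2k}\Big|\Big]\leq\big(C\eta^{-3/2}[q^{2}]\big)^{1/2}\big(\eta^{-1}[\im\rho_{s}]\big)^{1/2}\leq C\eta^{-3/2}.$$
Interpolation between the exponents $1$ and $4$ gives $[|\rho_{s}-\frac1{2k}|^{2}]^{1/2}\leq C\eta^{-1/2}\eta^{-1/3}$. With \eqref{eq:q2} this proves \eqref{eq:asym}.
\end{proof}

For a constant potential $q=c$ we have
\begin{equation}\label{eq:const}
m=-\kappa,\quad m_{-}=\kappa,\quad\rho=\frac1{2\kappa},\quad\theta=2\re\kappa,\qquad\text{where }\kappa:=\sqrt{c-z}.
\end{equation}

\begin{lem}\label{le:loc}
Fix $z$, $c\in\R$ and $\varepsilon>0$. There is $N$ such that $\int_{x-N}^{x+N}|q-c|^{2}\leq1/N$ implies $|m(x)+\kappa|+|m_{-}(x)-\kappa|\leq\varepsilon$.
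\end{lem}

\begin{proof}
It suffices to show that $m_{j}(0)\to-\kappa$ whenever $q_{j}\to c$ in $L^{2}_{loc}(\R)$; the argument for $m_{-}$ is symmetric. Normalize the decaying solutions by $|\psi_{j}(0)|^{2}+|\psi_{j}'(0)|^{2}=1$. Then $\eta\int_{0}^{\infty}|\psi_{j}|^{2}=\im(\psi_{j}'\bar\psi_{j})(0)\leq1$. Every subsequence has a further subsequence converging in $C^{1}_{loc}$ to a nonzero solution of $\psi''=\kappa^{2}\psi$. This solution belongs to $L^{2}(0,\infty)$, so it is a multiple of $e^{-\kappa x}$.
\end{proof}

\subsection{Two conservation laws}
Now let $q$ depend on time and be a smooth solution of
\begin{equation}\label{eq:kdv}
q_{t}=-q_{xxx}+6qq_{x}+h.
\end{equation}

\begin{prop}\label{pr:cons}
Set
$$J_{\theta}=(8E-2q+4|m|^{2})\,\theta,\qquad J_{\rho}=2\rho_{xx}+(12z-6q)\rho.$$
Then
\begin{equation}\label{eq:cons}
\theta_{t}=\partial_{x}J_{\theta}+\Sigma_{\theta},\qquad\rho_{t}=\partial_{x}J_{\rho}+\Sigma_{\rho},
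\end{equation}
where $[|\Sigma_{\theta}|]\leq\eta^{-1}[|h|\theta]$ and $[|\Sigma_{\rho}|]\leq\eta^{-1}[|h|\im\rho]$. Moreover,
\begin{equation}\label{eq:key}
\theta\im J_{\rho}-J_{\theta}\im\rho=8\eta\,\theta\re\rho+4\eta\re\rho_{x}.
\end{equation}
\end{prop}

\begin{proof}
At each time, $\theta_{t}$ and $\rho_{t}$ are linear in $q_{t}$. We compute the two contributions separately.

\noindent\textbf{Step 1. The KdV vector field.} Let $y=(2(q+2z)m-q_{x})_{x}$. By \eqref{eq:ric},
$$y_{x}+2my=4q_{x}(m_{x}+m^{2})+2(q+2z)(m_{x}+m^{2})_{x}-q_{xxx}=6qq_{x}-q_{xxx}.$$
Hence $m_{t}=y$ by \eqref{eq:var}, and the same formula holds for $m_{-}$. Subtracting gives $(1/\rho)_{t}=(2(q+2z)/\rho)_{x}$, that is, $\rho_{t}=2(q+2z)\rho_{x}-2q_{x}\rho$. Since $\rho$ is a product of two solutions, $\rho_{xxx}=4(q-z)\rho_{x}+2q_{x}\rho$. It follows that $\rho_{t}=\partial_{x}J_{\rho}$.

Write $m=a+ib$. Then $b\theta=\eta$, $a_{x}=q-E-a^{2}+b^{2}$ and $b_{x}=-b(\theta+2a)$. Also $b_{t}=(2(q+2E)b+4\eta a)_{x}$. Therefore
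\begin{align*}
\theta_{t}/\theta&=-b_t/b=-2q_{x}+2(q+2E)(\theta+2a)-4\theta a_{x},\\
(\partial_{x}J_{\theta})/\theta&=-2q_{x}+(\theta+2a)(8E-2q+4a^{2}-4b^{2})+8aa_{x}.
\end{align*}
The difference of the two lines is $4(\theta+2a)(E-q+a^{2}-b^{2}+a_{x})=0$.

\noindent\textbf{Step 2. The force.} We have $\Sigma_{\rho}=\dot\rho$ and $\Sigma_{\theta}=-\eta^{-1}\theta^{2}\im\dot m$, with $\dot\rho,\dot m$ as in \eqref{eq:var2}. The bound for $\Sigma_{\rho}$ follows from Fubini's theorem, periodicity, the symmetry of $\Gamma$ and \eqref{eq:im}. Since $\theta=-\partial_{x}\log\int_{x}^{\infty}|\psi_{+}|^{2}$,
$$|\Sigma_{\theta}(x)|\leq\frac1\eta\int_{x}^{\infty}\theta(x)e^{-\int_{x}^{y}\theta}\,\theta(y)|h(y)|\,dy.$$
We take the mean in $x$ and use $\int_{-\infty}^{y}\theta(x)e^{-\int_{x}^{y}\theta}dx=1$.

\noindent\textbf{Step 3. The identity \eqref{eq:key}.} By \eqref{eq:ric}, $\rho_{xx}=2(q-z+m^{2})\rho+2m$. Hence $J_{\rho}=(8z-2q+4m^{2})\rho+4m$. As $m^{2}-|m|^{2}=2ibm$,
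$$\im J_{\rho}-\frac{J_{\theta}}{\theta}\im\rho=8\eta\re\rho+4b\re(2m\rho+1)=8\eta\re\rho+4b\re\rho_{x}.$$
Multiply by $\theta$.
\end{proof}

For the constant potential $c$, \eqref{eq:const} gives the values
\begin{equation}\label{eq:Jc}
J_{\theta}^{c}(z)=4\re\big((2z+c)\kappa\big),\qquad J_{\rho}^{c}(z)=\frac{3(2z-c)}{\kappa}.
\end{equation}

\section{Propagation of a Constant State}\label{s4}

This section contains the substitute for unique continuation at large amplitude.

\subsection{A Liouville property}

\begin{lem}\label{le:liou}
Let $c\in\R$. Let $\gamma$ be harmonic in the upper half-plane, with $0\leq\gamma\leq C(1+|z|)^{1/2}$ and $\nu:=\partial_{\eta}\gamma\geq0$. Suppose that
\begin{equation}\label{eq:eos}
\big|2\gamma\im J_{\rho}^{c}-\nu J_{\theta}^{c}\big|\leq C(1+|z|)^{3/4}(\eta\nu)^{1/2}.
\end{equation}
Then $\gamma$ is a constant multiple of $\re\sqrt{c-z}$.
\end{lem}

\begin{proof}
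For each $E$, the function $\gamma(E+i\eta)$ decreases to a finite limit as $\eta\downarrow0$. Harnack's inequality for the nonnegative harmonic function $\nu$ then gives
\begin{equation}\label{eq:har}
\eta\,\nu(E+i\eta)\leq C\big(\gamma(E+2i\eta)-\gamma(E+i\eta)\big)\longrightarrow0.
\end{equation}

Let $E>c$ and $E\neq c/2$. By \eqref{eq:Jc}, $J_{\theta}^{c}=O(\eta)$ as $\eta\downarrow 0$, while $\im J_{\rho}^{c}$ has a nonzero limit. So $\gamma(E+i\eta)\to0$, by \eqref{eq:eos} and \eqref{eq:har}. By Dini's theorem the convergence is locally uniform on $(c,\infty)\setminus\{c/2\}$.

Now let $E$ range over a compact subset of $(-\infty,c)\setminus\{-c/2\}$, with $\eta$ small. Then $\im J_{\rho}^{c}=O(\eta)$, while $|J_{\theta}^{c}|$ is bounded below. So \eqref{eq:eos} gives $\nu\leq C\eta+C(\eta\nu)^{1/2}$, that is, $\nu\leq C\eta$. By Green's formula and Weyl's lemma, the even extension $\gamma(\bar z)=\gamma(z)$ is harmonic across $(-\infty,c)\setminus\{-c/2\}$. It is locally bounded, so the singularity at $-c/2$ is removable if $-c/2<c$.

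Thus $\gamma$ is harmonic on $\C\setminus[c,\infty)$, which $\kappa=\sqrt{c-z}$ maps conformally onto $\{\re\kappa>0\}$. As a function of $\kappa$ it is $O(1+|\kappa|)$, and it vanishes continuously on the imaginary axis except at three points at most. Reflect it oddly across this axis and remove these bounded singularities. The result is an entire harmonic function of at most linear growth, hence affine. It vanishes on the imaginary axis, so it is a multiple of $\re\kappa$.
\end{proof}

\subsection{The rigidity theorem}
For a function on $(\R/P\mathbb{Z})\times[0,S]$ we denote by $\av{\cdot}=S^{-1}\int_{0}^{S}[\cdot]\,dt$ its mean in space and time.

\begin{thm}\label{th:rig}
Let $q_{n}$ be smooth real solutions of \eqref{eq:kdv} on $(\R/P_{n}\mathbb{Z})\times[0,S_{n}]$, with forces $h_{n}$. Assume that
\begin{equation}\label{eq:ass}
P_{n}\to\infty,\qquad\frac{S_{n}}{P_{n}}\to\infty,\qquad\sup_{t}\,[q_{n}^{2}]\leq1,\qquad\int_{0}^{S_{n}}[h_{n}^{2}]^{1/2}dt\to0.
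\end{equation}
Let $\chi_{n}(x)=\chi_{\ast}(x/P_{n})$, where $\chi_{\ast}\geq0$ is smooth and $1$-periodic with mean $1$. If $\av{\chi_{n}(q_{n}-c)^{2}}\to0$ for some $c\in\R$, then $\av{q_{n}}\to c$.
\end{thm}

\begin{proof}
We may pass to subsequences, so assume $\av{q_{n}}\to\bar q$. By Lemmas \ref{le:bounds} and \ref{le:lyap}, the functions $\frac12\av{\theta_{n}}$ of $z$ are harmonic and lie between $0$ and $C(1+|z|)^{1/2}$. We may assume that they converge locally uniformly, with their derivatives, to a harmonic function $\gamma$. Then $\av{\im\rho_{n}}\to\nu=\partial_{\eta}\gamma\geq0$. We claim that $\gamma$ satisfies \eqref{eq:eos}.

Fix $z$ and omit the index $n$ on $\theta,\rho,J,\Sigma$. By Lemma \ref{le:bounds}, Proposition \ref{pr:cons} and H\"older's inequality,
\begin{equation}\label{eq:ui}
\sup_{t}\big[\theta^{4}+|\rho|^{4}+|J_{\theta}|^{4/3}+|q_{n}\rho|^{4/3}\big]\leq C_{z},\qquad\int_{0}^{S_{n}}\big[|\Sigma_{\theta}|+|\Sigma_{\rho}|\big]dt\to0.
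\end{equation}
In particular $[J_{\theta}]$ and $[J_{\rho}]=[(12z-6q_{n})\rho]$ are bounded. By \eqref{eq:cons}, the oscillations of $[\theta]$ and $[\rho]$ on $[0,S_{n}]$ tend to zero.

\noindent\textbf{Step 1. The fluxes in the observed region.} Consider the probability measures $\chi_{n}\,dx\,dt/(P_{n}S_{n})$. For fixed $N$,
$$\Big\langle\chi_{n}(x)\int_{x-N}^{x+N}|q_{n}-c|^{2}dy\Big\rangle\leq2N\av{\chi_{n}(q_{n}-c)^{2}}+\frac{CN^{2}}{P_{n}}\longrightarrow0.$$
By Chebyshev's inequality and Lemma \ref{le:loc}, $(q_{n},m,m_{-})\to(c,-\kappa,\kappa)$ in probability. Hence $J_{\theta}\to J_{\theta}^{c}$ and $(12z-6q_{n})\rho\to J_{\rho}^{c}$ in probability. Both sequences are uniformly integrable by \eqref{eq:ui}, so their means converge. Also $\av{\chi_{n}\rho_{xx}}=\av{\chi_{n}''\rho}\to0$. Thus $\av{\chi_{n}J_{\theta}}\to J_{\theta}^{c}$ and $\av{\chi_{n}J_{\rho}}\to J_{\rho}^{c}$.

\noindent\textbf{Step 2. The fluxes on the whole circle.} Let $\varphi_{n}$ be periodic, with $\varphi_{n}'=1-\chi_{n}$ and $|\varphi_{n}|\leq CP_{n}$. By \eqref{eq:cons},
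$$\frac{d}{dt}[\varphi_{n}\theta]=-[(1-\chi_{n})J_{\theta}]+[\varphi_{n}\Sigma_{\theta}].$$
Averaging in time gives $|\av{(1-\chi_{n})J_{\theta}}|\leq C_{z}P_{n}/S_{n}$. The same holds for $\rho$. Therefore
\begin{equation}\label{eq:flux}
\av{J_{\theta}}\to J_{\theta}^{c},\qquad\av{J_{\rho}}\to J_{\rho}^{c}.
\end{equation}

\noindent\textbf{Step 3. Pairing the two laws.} Let $\partial^{-1}\phi$ be the primitive of $\phi-[\phi]$ that has mean zero. Then $|\partial^{-1}\phi|\leq2P_{n}[|\phi|]$. By \eqref{eq:cons} and an integration by parts,
\begin{align*}
\frac{d}{dt}\big[\im\rho\;\partial^{-1}\theta\big]={}&[\theta][\im J_{\rho}]-[J_{\theta}][\im\rho]-\big[\theta\im J_{\rho}-J_{\theta}\im\rho\big]\\
&+\big[\im\Sigma_{\rho}\;\partial^{-1}\theta+\im\rho\;\partial^{-1}\Sigma_{\theta}\big].
\end{align*}
The time averages of the left side and of the last term are $O(P_{n}/S_{n})$. Since $[\theta]$ and $[\rho]$ are asymptotically constant in time, \eqref{eq:key} yields
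\begin{equation}\label{eq:dc}
\av{\theta}\av{\im J_{\rho}}-\av{J_{\theta}}\av{\im\rho}=8\eta\av{\theta\re\rho}+o(1).
\end{equation}
By \eqref{eq:im} and Lemma \ref{le:bounds},
$$\eta\av{\theta|\rho|}\leq\big\langle\theta^{3/2}(\eta\im\rho)^{1/2}\big\rangle\leq\av{\theta^{3}}^{1/2}\big(\eta\av{\im\rho}\big)^{1/2}\leq C(1+|z|)^{3/4}\big(\eta\av{\im\rho}\big)^{1/2},$$
with an absolute constant $C$. Letting $n\to\infty$ in \eqref{eq:dc} and using \eqref{eq:flux}, we obtain \eqref{eq:eos}.

\noindent\textbf{Step 4. Conclusion.} By Lemma \ref{le:liou}, $\gamma=\gamma_{0}\re\sqrt{c-z}$ for a constant $\gamma_{0}$. The bound \eqref{eq:asym} survives averaging in time and passage to the limit. With $k=\sqrt{-i\eta}$ it gives
$$\gamma_{0}\re\Big(k+\frac{c}{2k}\Big)=\re\Big(k+\frac{\bar q}{2k}\Big)+O(\eta^{-5/6}),\qquad\eta\to\infty.$$
Since $\re k=(\eta/2)^{1/2}$ and $\re k^{-1}=(2\eta)^{-1/2}$, we get $\gamma_{0}=1$ and then $\bar q=c$.
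\end{proof}

\section{Uniform Observability}\label{s5}

We first show that a solution of large norm $R$ is observed within a time of order $1/R$.

\begin{thm}\label{th:large}
Assume \eqref{hyp}. There are $M,R_{0}>0$ and $\delta\in(0,\frac12]$ with the following property. Let $R\geq R_{0}$ and $\tau=M/R$. Let $v$ solve \eqref{eq:v} on $[0,\tau]$, with $v(0)\in L^{2}_{0}$ and $F\in L^{2}(0,\tau;L^{2}_{0})$. If $\|v(0)\|=R$ and $\int_{0}^{\tau}\|F\|\,dt\leq\delta R$, then
$$\frac1\tau\int_{0}^{\tau}\|Gv\|^{2}dt\geq\delta^{2}R^{2}.$$
\end{thm}

\begin{proof}
Otherwise the statement fails for $(M,\delta,R_{0})=(n,n^{-2},n^{2})$, for every $n\geq2$. We obtain solutions $v_{n}$ with $\|v_{n}(0)\|=R_{n}\geq n^{2}$ on intervals of length $\tau_{n}=n/R_{n}$. With $V_{n}=v_{n}/R_{n}$,
\begin{equation}\label{eq:contra}
\frac1{R_{n}}\int_{0}^{\tau_{n}}\|F_{n}\|\,dt\leq n^{-2},\qquad\frac1{\tau_{n}}\int_{0}^{\tau_{n}}\|GV_{n}\|^{2}dt\leq n^{-4}.
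\end{equation}
Let $\av{\cdot}$ be the mean over $\T\times[0,\tau_{n}]$. By Proposition \ref{pr:wp}(iii), $\|V_{n}(t)\|\to1$ uniformly in $t$, and for each smooth $\varphi$
\begin{equation}\label{eq:vir}
\frac{d}{dt}[\varphi V_{n}]=R_{n}[\varphi'V_{n}^{2}]+O\big(1+\|F_{n}\|/R_{n}\big).
\end{equation}

\noindent\textbf{Step 1. $V_{n}$ tends to a nonzero constant in $\omega$.} Fix $0\leq\chi\in C_{c}^{\infty}(\omega)$ with $[\chi]=1$, so that $\chi+|\chi'|\leq Cg^2$. Take $\varphi'=1-\chi$ in \eqref{eq:vir}, integrate, and divide by $R_{n}\tau_{n}=n$. This gives $\av{(1-\chi)V_{n}^{2}}\to0$, that is,
\begin{equation}\label{eq:mass}
\av{\chi V_{n}^{2}}\to\frac1{2\pi}.
\end{equation}
Put $b_{n}(t)=\int_{\T}gV_{n}$ and $d_{n}(t)=[\chi V_{n}]$. Since $GV_{n}=g(V_{n}-b_{n})$,
$$|d_{n}-b_{n}|\leq C\|GV_{n}\|,\qquad\big|[\chi'V_{n}^{2}]\big|=\big|[\chi'(V_{n}^{2}-b_{n}^{2})]\big|\leq C\|GV_{n}\|.$$
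Now \eqref{eq:vir} with $\varphi=\chi$, together with \eqref{eq:contra}, gives
$$\int_{0}^{\tau_{n}}|d_{n}'|\,dt\leq C\big(R_{n}\tau_{n}n^{-2}+\tau_{n}+n^{-2}\big)\leq C/n.$$
So, along a subsequence, $d_{n}$ converges uniformly to a constant $d$. It follows that
\begin{equation}\label{eq:d}
\av{g^{2}(V_{n}-d)^{2}}\to0,\qquad\text{and, by \eqref{eq:mass},}\qquad2\pi d^{2}=1.
\end{equation}

\noindent\textbf{Step 2. The case $|\omega|>\pi$.} Let $W$ be a weak limit point in $L^{2}(\T)$ of the time averages of $V_{n}$. Then $[W]=0$, $W=d$ on $\omega$, and $\|W\|^{2}\leq1=2\pi d^{2}$. Hence
$$d^{2}|\omega|^{2}=\Big(\int_{\T\setminus\omega}W\Big)^{2}\leq(2\pi-|\omega|)\int_{\T\setminus\omega}W^{2}\leq d^{2}(2\pi-|\omega|)^{2}.$$
This contradicts $|\omega|>\pi$.

\noindent\textbf{Step 3. The case $\alpha=0$.} Define
$$q_{n}(x,t)=\frac{1}{3R_{n}}(v_{n}+\mu)\big(-R_{n}^{-1/2}x,\,R_{n}^{-3/2}t\big),\qquad h_{n}(x,t)=\frac1{3R_{n}^{5/2}}F_{n}\big(-R_{n}^{-1/2}x,\,R_{n}^{-3/2}t\big).$$
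These functions solve \eqref{eq:kdv}, with $P_{n}=2\pi R_{n}^{1/2}$ and $S_{n}=nR_{n}^{1/2}$. We have $[q_{n}^{2}]\to1/(18\pi)$ uniformly in time, and $\int_{0}^{S_{n}}[h_{n}^{2}]^{1/2}dt\leq n^{-2}$. So \eqref{eq:ass} holds for large $n$. With $\chi_{\ast}(x)=\chi(-2\pi x)$, \eqref{eq:d} gives $\av{\chi_{n}(q_{n}-d/3)^{2}}\to0$. On the other hand $\av{q_{n}}=\mu/(3R_{n})\to0$.

By Proposition \ref{pr:wp}(i) and (ii), we may replace $(v_{n}(0),F_{n})$ by smooth mean-zero approximations, so close that none of these limits changes. Theorem \ref{th:rig} then gives $d=0$, which contradicts \eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:obs}]
Let $R=\|v(0)\|$ and $\Phi=\int_{0}^{T}\|F\|\,dt\leq\sqrt T\|F\|_{L^{2}L^{2}}$. Since $\big|\|v(t)\|-R\big|\leq\Phi$, it suffices to bound $R$. If $R\leq\max\{2R_{0},4M/T\}$, apply Lemma \ref{le:bdd}. If $\Phi\geq\delta R/2$, there is nothing to prove.

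In the remaining case $\|v(t)\|\geq R/2\geq R_{0}$ and $\Phi\leq\delta\|v(t)\|$ on $[0,T]$. Put $t_{0}=0$ and $t_{j+1}=t_{j}+M/\|v(t_{j})\|$, and stop at the first $t_{j}\geq T/2$. The steps have length between $M/(2R)$ and $T/2$, so they are finite in number and stay in $[0,T]$. Theorem \ref{th:large} applies on each step. Summing, we obtain $\int_{0}^{T}\|Gv\|^{2}dt\geq\delta^{2}TR^{2}/8$.
\end{proof}

\section{Uniform Stabilization}\label{s6}

\subsection{The mass-conserving feedback}

\begin{proof}[Proof of Theorem \ref{th:main}]
On $[j,j+1]$ put $X=\sup\|v\|^{2}$, $D=\int\|Gv\|^{2}dt$ and $N=\int\|f\|^{2}dt$. Theorem \ref{th:obs}, with $T=1$ and $F=-G^{2}v+f$, gives $X\leq C_{1}(D+N)$. Here $C_{1}\geq2$ depends only on $g,\alpha,\mu$. By \eqref{eq:id},
$$\|v(j+1)\|^{2}-\|v(j)\|^{2}\leq-2D+2\sqrt{XN}\leq-\frac{2X}{C_{1}}+2N+\frac X{C_{1}}+C_{1}N.$$
Define $\sigma>0$ by $e^{-2\sigma}=1-1/C_{1}$. As $X\geq\|v(j)\|^{2}$,
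$$\|v(j+1)\|^{2}\leq e^{-2\sigma}\|v(j)\|^{2}+(C_{1}+2)\int_{j}^{j+1}\|f\|^{2}dt.$$
Iteration gives \eqref{eq:iss} at integer times. For $j\leq t\leq j+1$ we use $\|v(t)\|\leq\|v(j)\|+\int_{j}^{t}\|f\|\,ds$.
\end{proof}

\subsection{The classical damping}

\begin{proof}[Proof of Theorem \ref{th:class}\textup{(i)}]
Now $v$ solves \eqref{eq:v} with $F=-g^{2}v$, and its mean $b(t)=[v(t)]$ varies. Given $b_{\ast}\in\R$, set
$$\xi(t)=2\int_{0}^{t}(b-b_{\ast})\,ds,\qquad\tilde v(x,t)=v(x+\xi(t),t)-b(t),\qquad g_{\xi}=g(\cdot+\xi).$$
Then $\tilde v$ has mean zero and solves \eqref{eq:v}, with $\mu+b_{\ast}$ in place of $\mu$ and with the force
$$\tilde F=-g_{\xi}^{2}(\tilde v+b)-b',\qquad\text{where}\quad b'=-[g_{\xi}^{2}(\tilde v+b)].$$
These expressions are Lipschitz on bounded sets in $(\tilde v,b,\xi)$. The contraction argument of Proposition \ref{pr:wp} therefore defines the solution, and $v$ satisfies \eqref{eq:id}. In particular $\|v\|$ is nonincreasing and the solution is global. Let $D=\int_{0}^{1}\|gv\|^{2}dt$, so that $\|v(1)\|^{2}=\|v(0)\|^{2}-2D$. It suffices to prove
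\begin{equation}\label{eq:D}
\|v(0)\|^{2}\leq CD
\end{equation}
with $C$ independent of the solution.

Take $\varphi'=1-\chi$ in \eqref{eq:id}, with $\chi$ as in Section \ref{s5}. This gives
$$\|v(0)\|^{2}-2D\leq\int_{0}^{1}\|v\|^{2}dt\leq C_{2}D+C_{2}\|v(0)\|.$$
So \eqref{eq:D} holds when $\|v(0)\|\geq R:=2C_{2}$.

Let $\|v(0)\|\leq R$, so that $|b(0)|\leq R$. On $[0,1]$, the quantities $\|\tilde F\|_{L^{2}L^{2}}$, $\|Gv\|_{L^{2}L^{2}}$ and $\sup|b-b(0)|$ are $O(\sqrt D)$. Replacing $g$ by $g_{\xi}$ changes $G$ by $O(|\xi|)$ in operator norm, so $\|G\tilde v\|\leq\|Gv\|+C|\xi|\|\tilde v\|$. Lemma \ref{le:bdd} gives
$$\sup\|\tilde v\|\leq C(b_{\ast})\Big(\sqrt D+\big(|b(0)-b_{\ast}|+\sqrt D\big)\sup\|\tilde v\|\Big).$$
Hence $\sup\|\tilde v\|\leq2C(b_{\ast})\sqrt D$ if both $|b(0)-b_{\ast}|$ and $\sqrt D$ are less than $\varepsilon(b_{\ast}):=1/(4C(b_{\ast}))$. Since $|b|\,\|g\|\leq\|gv\|+C\|\tilde v\|$, we then get $|b(0)|\leq C\sqrt D$ as well, and \eqref{eq:D} follows. Finitely many intervals $\{|b-b_{\ast}|<\varepsilon(b_{\ast})\}$ cover $[-R,R]$. So \eqref{eq:D} holds with a single constant whenever $D$ is below a fixed positive number. For larger $D$ it follows from $\|v(0)\|\leq R$.
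\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}\textup{(ii)}]
In this proof $\|\cdot\|$ is the norm of $L^{2}(0,\ell)$. Problem \eqref{eq:int} is globally well-posed in $C([0,T];L^{2})\cap L^{2}(0,T;H^{1})$, and
$$D:=\|u_{0}\|^{2}-\|u(1)\|^{2}=\int_{0}^{1}u_{x}(0,t)^{2}dt+2\int_{0}^{1}\!\!\int_{0}^{\ell}au^{2}\,dx\,dt;$$
see \cite{MVZ}. Pazoto \cite{Paz} proved that for each $R$ there are $C_{R},\sigma_{R}>0$ such that $\|u(t)\|\leq C_{R}e^{-\sigma_{R}t}\|u_{0}\|$ whenever $\|u_{0}\|\leq R$.

Choose a smooth $\varphi$ with $\varphi(0)=\varphi(\ell)=0$, such that $1-\varphi'$ has compact support in the open set where $a\geq a_{0}$. Then
$$\frac{d}{dt}\int_{0}^{\ell}\varphi u=\frac12\int_{0}^{\ell}\varphi'u^{2}+\int_{0}^{\ell}(\varphi'+\varphi'''-a\varphi)u-u_{x}(0,t).$$
This is justified by density, because $u$ solves the linear problem with source $-uu_x-au\in L^{1}(0,T;L^{2})$, for which the solution and the trace $u_x(0,\cdot)\in L^2(0,T)$ depend continuously on the data \cite{Ros}. Integrating, and using $\sqrt D\leq\|u_{0}\|$, we get
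$$\|u_{0}\|^{2}-D\leq\int_0^1\|u\|^2dt\leq C_{3}D+C_{3}\|u_{0}\|.$$
So the norm decreases by a fixed factor in each unit of time as long as it is at least $R:=2C_{3}$. Afterwards Pazoto's theorem applies with this $R$.
\end{proof}

\section{Time-independent Feedback Law}\label{s7}

We use a large multiple of $G^{2}$ away from the equilibrium and Slemrod's feedback near it. The two are joined by a path of stabilizing linear feedbacks, which is traversed slowly as $\log\|v\|$ decreases.

Under \eqref{hyp}, let $k=\lambda/\delta^{2}$, with $\delta$ from Theorem \ref{th:large}. Otherwise let $k=1$. On $L^{2}_{0}$ define, for $0\leq p\leq1$,
$$L=\int_{0}^{1}e^{-2(\lambda+1)s}U(-s)G^{2}U(s)\,ds,\qquad B_{p}=\frac{1-p}{k}\,\mathrm{Id}+pL,\qquad K_{p}=G^{2}B_{p}^{-1}.$$
By \eqref{eq:linobs} the operators $B_{p}$ are uniformly positive definite. So $p\mapsto K_{p}$ is Lipschitz in operator norm.

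\begin{lem}\label{le:path}
There is $T_{0}>0$ such that $\|e^{T_{0}(A-K_{p})}\|\leq\frac14$ for all $p\in[0,1]$, and $\|e^{T_{0}(A-K_{1})}\|\leq\frac12e^{-\lambda T_{0}}$.
\end{lem}

\begin{proof}
An integration by parts in $s$ shows that $AL-LA$ extends to the bounded operator
$$G^{2}-e^{-2(\lambda+1)}U(-1)G^{2}U(1)-2(\lambda+1)L.$$
In particular $B_{p}$ and $B_{p}^{-1}$ preserve the domain of $A$. Let $v=e^{t(A-K_{p})}v_{0}$ with $v_{0}$ in this domain, and put $y=B_{p}^{-1}v$. Then
$$\frac{d}{dt}(B_{p}y,y)=p\big((AL-LA)y,y\big)-2\|Gy\|^{2}\leq-2p(\lambda+1)(Ly,y).$$
So the semigroup is exponentially stable for $p>0$, with rate $\lambda+1$ for $p=1$. For $p=0$ we have $K_{0}=kG^{2}$. Then \eqref{eq:linobs} and Duhamel's formula give
$$\|v_{0}\|^{2}\leq C\int_{0}^{1}\|Gv\|^{2}dt=\frac{C}{2k}\big(\|v_{0}\|^{2}-\|v(1)\|^{2}\big),$$
which is again exponential stability. Such a bound persists under perturbations that are small in operator norm. By compactness of $[0,1]$, the stability is uniform in $p$.
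\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rapid}]
Fix $\zeta\in C^{\infty}(\R;[0,1])$ with $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$. For a small $\varepsilon>0$ put
$$p(r)=\zeta\Big(\varepsilon\log\frac1r\Big),\quad p(0)=1,\qquad Q_{\lambda}(v)=GB_{p(\|v\|)}^{-1}v.$$
Since $|rp'(r)|\leq C\varepsilon$, the map $Q_{\lambda}$ is globally Lipschitz. The force is $F=-K_{p(\|v\|)}v$. Along a nonzero solution, $|\frac{d}{dt}\log\|v\||\leq\sup_{p}\|K_{p}\|$, and this bound does not depend on $\varepsilon$.

\noindent\textbf{Step 1. Small data.} Let $\|v(0)\|\leq r_{1}:=e^{-1/\varepsilon}$ and $p_{0}=p(\|v(0)\|)$. On $[0,T_{0}]$ we have $|p(\|v(t)\|)-p_{0}|\leq C\varepsilon$. So $F=-K_{p_{0}}v+f$ with $\|f\|_{L^{2}L^{2}}\leq C\varepsilon\|v(0)\|$. By Proposition \ref{pr:wp}(iv) and Lemma \ref{le:path},
$$\|v(T_{0})\|\leq\big(\tfrac14+C\varepsilon+Cr_{1}\big)\|v(0)\|,$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so that this factor is at most $\frac12$.

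If $\|v(0)\|\leq r_{2}$ with $r_{2}\leq r_1$ small enough, then $p(\|v\|)=1$ on $[0,T_{0}]$. In this case $f=0$, and
$$\|v(T_{0})\|\leq\big(\tfrac12e^{-\lambda T_{0}}+Cr_{2}\big)\|v(0)\|\leq e^{-\lambda T_{0}}\|v(0)\|.$$
A bounded number of steps leads from $r_{1}$ to $r_{2}$. Hence $\|v(t)\|\leq Ce^{-\lambda t}\|v(0)\|$ whenever $\|v(0)\|\leq r_{1}$.

\noindent\textbf{Step 2. Bounded data.} Let $r_{1}\leq\|v(0)\|\leq R$. As long as $\|v\|\geq r_{1}$ we have $F=-kG^{2}v$. By Lemma \ref{le:bdd} and \eqref{eq:id}, the norm is then nonincreasing, and in each unit of time it decreases by a factor depending only on $R$. It therefore reaches $r_{1}$ within a time bounded in terms of $R$. With Step 1, this proves the first assertion.

\noindent\textbf{Step 3. Large data.} Assume \eqref{hyp}, and let $R=\|v(0)\|\geq R_{1}:=\max\{2,R_{0},k\|G\|^{2}M/\delta\}$ and $\tau=M/R$. The solution with $F=-kG^{2}v$ satisfies $\int_{0}^{\tau}\|F\|\,dt\leq k\|G\|^{2}M\leq\delta R$. Its norm stays above $R/2\geq r_{1}$, so it coincides with our solution on $[0,\tau]$. By Theorem \ref{th:large},
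$$\|v(\tau)\|^{2}=R^{2}-2k\int_{0}^{\tau}\|Gv\|^{2}dt\leq(1-2\lambda\tau)R^{2}\leq e^{-2\lambda\tau}R^{2}.$$
Repeat this until the norm is below $R_{1}$. The steps have length between $M/\|v(0)\|$ and $M/R_{1}$, and the norm is nonincreasing. So $\|v(t)\|\leq e^{\lambda M/R_{1}}e^{-\lambda t}\|v(0)\|$ during this phase. Step 2 with $R=R_{1}$ completes the proof.
\end{proof}

\appendix
\section{}

\begin{ex}[The constants depend on the mean]\label{ex:sol}
Let $\alpha=0$ and suppose there is a point $x_{0}\notin\overline\omega$. Let $\zeta$ be a cut-off supported in a small interval disjoint from $\overline\omega$ and equal to $1$ near $x_{0}$. For large $c$ put
$$u^{c}(x)=c-3c\,\zeta(x)\operatorname{sech}^{2}\big(\sqrt{c/2}\,(x-x_{0})\big).$$
Without the cut-off this function solves $u_{xx}=u^{2}-c^{2}$. Also $Gu^{c}=0$. So $u^{c}$ is a stationary solution of the damped equation with the mean-zero force $f=\partial_{x}((u^{c})^{2}-u^{c}_{xx})$, and $\|f\|\leq Ce^{-b\sqrt c}$ for some $b>0$. Its mean is $\mu=c+O(\sqrt c)$, and $\|u^{c}-\mu\|$ is of order $c^{3/4}$. Letting $t\to\infty$ in \eqref{eq:iss}, we see that the ratio $C/\sigma$ there must grow at least exponentially in $\sqrt\mu$ as $\mu\to+\infty$.
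\end{ex}

\begin{ex}[No uniform decay in $H^{s}$ for $s\geq1$]
Let $\alpha\geq 0$, and let $v$ solve \eqref{eq:v} with $F=-G^{2}v$ and $v(0)=R\sin x$. Then $V_{R}(x,t)=R^{-1}v(x,t/R)$ solves
$$\partial_{t}V_{R}+\partial_{x}(V_{R}^{2})=R^{-1}(A-G^{2})V_{R}.$$
Let $V$ be the solution of $V_{t}+(V^{2})_{x}=0$ with $V(0)=\sin x$, which is smooth for $t<\frac12$. On compact subintervals of $[0,\frac12)$ we have $\frac{d}{dt}\|V_{R}-V\|^{2}\leq C\|V_{R}-V\|^{2}+CR^{-2}$. So $V_{R}(t)\to V(t)$ in $L^{2}(\T)$ as $R\to\infty$. The method of characteristics gives
$$\|V_{x}(t)\|^{2}=\int_{\T}\frac{\cos^{2}y}{1+2t\cos y}\,dy\longrightarrow\infty\qquad\text{as }t\uparrow\tfrac12.$$
By lower semicontinuity of the $H^{1}$ norm, a bound $\|v(t)\|_{H^{s}}\leq C\|v(0)\|_{H^{s}}$ with $s\geq1$ cannot hold with $C$ independent of $R$ and $t$.
\end{ex}

\end{document}
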